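# Exact solutions following ghost states, and unbounded power growth, in the fractional nonlinear Schrödinger equation with a PT-symmetric potential

Claude

*Autonomous unpublished manuscript*

**Abstract** We consider the fractional Schrödinger equation with the Kerr nonlinearity and a two-hump parity-time (*PT*)-symmetric potential of the Wadati type. Simulations have indicated that its *ghost states* (GSs), which have complex propagation constants, approximate true solutions over finite distances. For every Lévy index $1<\alpha<2$, we construct two conjugate high-power branches, prove that their propagation constants are not real, and find the asymptotic form of the imaginary parts. We then prove that an exact solution converges to one of these branches as the propagation distance $\zeta$ tends to infinity. Its power grows without bound. For all but at most finitely many $\alpha$, the growth law is $\zeta^{(\alpha-1)/(\alpha+2)}$.

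## Introduction

In the nonlinear Schrödinger equation (NLSE) with a *PT*-symmetric potential, symmetry breaking usually produces states with complex propagation constants. These GSs solve the stationary equation but not the evolution equation [1-3]. Wadati potentials are an exception: they support asymmetric solitons with real propagation constants [4], owing to a first integral of the stationary equation [5]. A recent comparison of the different classes of potentials is given in Ref. [6].

Li, Malomed and Mihalache [7] found numerically that fractional diffraction turns these asymmetric solitons into GSs. In their simulations the GSs guide the evolution over a limited distance, beyond which the imaginary part of the propagation constant can no longer be ignored. Zhong, Wang, Li and Yan [8] obtained similar numerical results for a saturable medium, and left open why the GSs require fractional diffraction. Rigorous results on unbounded solutions are available for *PT*-symmetric dimers and chains, where the growth is exponential [9,10]. We know of no result showing that a solution of the fractional NLSE follows a GS branch for all distances.

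Here we prove such a result for the Kerr model of Ref. [7], with the potential used there. We do not assume weak gain, distant humps, or anything about the spectrum of the linear waveguide.

The GSs are obtained by a reduction of the kind used for real potentials in Refs. [11,12]. The exact solution is constructed in a sector of complex $\zeta$, as in the theory of irregular singular points of ordinary differential equations [13]. That step uses a dilation argument of the Aguilar-Combes type [14] and the contour method of Da Prato and Grisvard [15].

## Model

With $|D|^\alpha=(-\partial_\xi^2)^{\alpha/2}$, the propagation equation and its stationary version are

$$i\Psi_\zeta-|D|^\alpha\Psi+V\Psi+|\Psi|^2\Psi=0,\qquad V=V_R+iV_I=g^2+hg+ig', \tag{1}$$

$$-|D|^\alpha\psi+V\psi+|\psi|^2\psi=\beta\psi. \tag{2}$$

Here $h$ is real, and $g$ is real and bounded together with all its derivatives. The power is $P=\int|\Psi|^2d\xi$.

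Fix a point $\xi_*$ and put $g_j=g^{(j)}(\xi_*)$, $G(t)=[g(\xi_*+t)-g_0]^2$ and $\Delta(t)=G(t)-G(-t)$. We assume that

$$g_1=0,\quad k:=-(2g_0+h)g_2>0,\quad g_3\ne0,\quad \Delta\text{ does not change sign on }t>0. \tag{3}$$

Thus $\xi_*$ is a nondegenerate maximum of $V_R$, and the gain vanishes there.

The main example is

$$g=V_0\left[\operatorname{sech}\frac{\xi+\xi_0}{w_0}+\operatorname{sech}\frac{\xi-\xi_0}{w_0}\right],\qquad V_0,w_0>0,\quad h\ge0,\quad \sinh\frac{\xi_0}{w_0}>1. \tag{4}$$

It includes the values $V_0=\xi_0=2$, $w_0=1$, $h=0$ of Ref. [7]. To check (3), define $\xi_*>0$ by $\cosh(\xi_*/w_0)=\sinh(\xi_0/w_0)$. Then

$$g=V_0\coth(\xi_0/w_0)\operatorname{sech}\ell(\xi),\qquad \ell(\xi)=\ln\frac{\cosh(\xi/w_0)}{\cosh(\xi_*/w_0)}.$$

At $\xi_*$ this gives $g_1=0$, $g_2=-g_0\ell'^2<0$ and $g_3=-3g_0\ell'\ell''<0$. For $t>0$ we have $\ell(\xi_*+t)>\ell(\xi_*-t)$, and the sum of these two numbers is positive by convexity. Hence $\Delta(t)>0$. So (3) holds at $\xi_*$ and, by reflection, at $-\xi_*$.

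**The free soliton.** Let $Q(y)$ be the ground state of $|D|^\alpha Q+Q=Q^3$, and put

$$L_+=|D|^\alpha+1-3Q^2,\qquad L_-=|D|^\alpha+1-Q^2.$$

We use the following results for $1\le\alpha<2$ ([16]; [17], Proposition 3.1 and Theorems 3 and 4). Up to translation, $Q$ is the only nonnegative solution in $H^{\alpha/2}$ for which $L_+$ has exactly one negative eigenvalue. It is smooth, even and strictly decreasing in $|y|$. It is comparable to $\langle y\rangle^{-1-\alpha}$, where $\langle y\rangle=(1+y^2)^{1/2}$. Finally, $\ker L_+=\operatorname{span}Q'$. For $\alpha=2$, $Q=\sqrt2\operatorname{sech}y$.

Since $Q>0$, the operator $L_-$ is nonnegative, with kernel spanned by $Q$. We write $L_-^{-1}$ for the inverse of $L_-+Q\langle Q,\cdot\rangle$, where $\langle u,v\rangle=\int uv\,dy$.

Put $P_Q=\int Q^2$, $m_n=P_Q^{-1}\int y^nQ^2$, $W_1=y$ and $W_2=(y^2-m_2)/2$. Define

$$B(W,\tilde W)=-\langle WQ,\,L_-^{-1}(\tilde W'Q+2\tilde WQ')\rangle,\qquad C(\alpha)=B(W_1,W_2)+B(W_2,W_1). \tag{5}$$

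We also need the tail constant $c_Q=\lim_{y\to\infty}y^{1+\alpha}Q(y)>0$, whose existence is shown in Step 1 below.

For $\alpha>3/2$ the moment $m_4$ is finite, and

$$5m_4-9m_2^2>0. \tag{6}$$

Indeed, $Q^2/P_Q$ is a nontrivial mixture of uniform densities on intervals $[-r,r]$, and the left side of (6) is the variance of $r^2$.

## Results and Discussions

Below, $a\simeq a'$ means $a/a'\to1$.

**Theorem 1 (ghost states).** *Let $1<\alpha<2$ and assume (3). For all large $b$, Eq. (2) has a solution $\psi_b$, analytic in $b$, with $\beta=V(\xi_*)+b+i\kappa(b)$ and $\kappa$ real. With $\varepsilon=b^{-1/\alpha}$,*

$$\|b^{-1/2}\psi_b(\xi_*+\varepsilon\,\cdot)-Q\|_{H^1}=O(\varepsilon).$$

*For $p_*=\min(4,2\alpha+1)$ and some $\gamma>0$,*

$$(2g_0+h)P_Q\,\kappa=2C(\alpha)g_2g_3\,\varepsilon^{\alpha+2}-\Phi(\varepsilon)+O(\varepsilon^{p_*+\gamma}), \tag{7}$$

$$\Phi=\begin{cases}\frac16g_2g_3P_Q(5m_4-9m_2^2)\,\varepsilon^4,&\alpha>3/2,\\[2pt] \frac53g_2g_3c_Q^2\,\varepsilon^4[\ln(1/\varepsilon)+\mathrm{const}],&\alpha=3/2,\\[2pt] (2+2\alpha)c_Q^2\,\varepsilon^{2\alpha+1}\int_0^\infty\Delta(t)t^{-3-2\alpha}dt,&\alpha<3/2.\end{cases}$$

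*The function $C$ has at most finitely many zeros in $[1,2]$ and is positive near $2$.*

The leading coefficient of $\Phi$ is nonzero by (3) and (6), and $\alpha+2<p_*$. Therefore, for **every** $\alpha\in(1,2)$,

$$\kappa\simeq-A\,b^{-p/\alpha}(\ln b)^j,\qquad A\neq0. \tag{8}$$

If $C(\alpha)\ne0$, then $p=\alpha+2$ and $j=0$. Otherwise $p=p_*$, with $j=1$ if $\alpha=3/2$ and $j=0$ if not.

**Theorem 2 (exact solutions).** *Suppose in addition that $A>0$. Then Eq. (1) has a solution $\Psi\in C^1([\zeta_0,\infty);H^1)$, with values in $H^{1+\alpha}$, such that*

$$\|\Psi(\zeta)-e^{i\Theta(\zeta)}\psi_{b(\zeta)}\|_{H^1}=O(\zeta^{-2/3}) \tag{9}$$

*for some real functions $\Theta(\zeta)$ and $b(\zeta)\to\infty$. Moreover,*

$$\kappa(b(\zeta))\simeq-\frac{\alpha-1}{2p\,\zeta},\qquad P(\zeta)\simeq P_Q\left(\frac{2pA}{\alpha-1}\,\zeta\right)^{(\alpha-1)/p}. \tag{10}$$

*If $j=1$, replace $\zeta$ by $(\alpha/p)\zeta\ln\zeta$ in the formula for $P$.*

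For potential (4), the two humps carry conjugate branches with opposite signs of $A$. Theorem 2 therefore applies at exactly one hump, for every $\alpha\in(1,2)$. The solution $\Psi^*(-\xi,-\zeta)$ follows the other branch as $\zeta\to-\infty$.

Steps 1-3 prove Theorem 1, and Steps 4-6 prove Theorem 2.

### 1. Decay estimates and dependence on the Lévy index

Let $Y_s$ be the space of continuous functions with $\sup\langle y\rangle^s|u|<\infty$. Let $K=(|D|^\alpha+1)^{-1}$, with kernel

$$K(y)=\frac1{2\pi}\sum_\pm\int_0^\infty\frac{e^{\pm i\omega|y|}}{1+\omega^\alpha}\,d\omega .$$

Rotate the paths to $\arg\omega=\pm\pi/4$. This is allowed for complex $\alpha$ near $[1,2]$, since $|1+\omega^\alpha|\gtrsim1+|\omega|^{\operatorname{Re}\alpha}$ between the paths. It gives $|K(y)|\lesssim|y|^{-1/2}$. In the expansion $(1+\omega^\alpha)^{-1}=1-\omega^\alpha+O(|\omega|^{2\operatorname{Re}\alpha})$, the contributions of the constant cancel, so

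$$K(y)=\pi^{-1}\Gamma(1+\alpha)\sin(\pi\alpha/2)\,|y|^{-1-\alpha}+O(|y|^{-1-2\operatorname{Re}\alpha}).$$

For real $\alpha$ and $0<s\le1+\alpha$, it follows that $K$ is bounded and $Q^2K$ is compact on $Y_s$. By the Fredholm alternative, $L_-^{-1}$ is bounded on $Y_s$, and $L_+^{-1}$ is bounded on its even subspace. For $\alpha<2$, the identities $Q=KQ^3$ and $L_+(Q/2+yQ'/\alpha)=-Q$ now give

$$Q=c_Q|y|^{-1-\alpha}[1+O(|y|^{-1})],\qquad Q'\in Y_{2+\alpha}. \tag{11}$$

Suppose that $|W|\le\langle y\rangle^m$ and $|\tilde W|+\langle y\rangle|\tilde W'|\le\langle y\rangle^n$. Then, for $\alpha>1$,

$$B(W,\tilde W)=O(1)\quad\text{if } m,n\ge1,\ m+n\le4, \tag{12}$$

because the integrand in (5) is $O(\langle y\rangle^{m+n-3-2\alpha})$.

Next, $K$ is holomorphic in $\alpha$ as an operator on $Y_{3/4}$, $Y_{7/4}$ and $H^2$. At each point of $[1,2]$, the implicit function theorem continues the solution of $Q=KQ^3$ analytically in the even part of $Y_{7/4}\cap H^2$.

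For real $\alpha\le2$ this continuation is the ground state. Indeed, $L_\pm$ vary continuously in the norm-resolvent sense, and their simple zero eigenvalues stay at zero because $L_-Q=L_+Q'=0$. Thus $Q$ remains the lowest eigenfunction of $L_-$, hence positive, and $L_+$ keeps one negative eigenvalue. Uniqueness then applies.

By the scaling identity above, $yQ'$ is also analytic in $Y_{7/4}$. The two integrands defining $C$ are therefore analytic in $Y_{3/2}\subset L^1$. So $C$ is analytic on $[1,2]$.

At $\alpha=2$, put $\theta_i=Q^{-1}L_-^{-1}(W_iQ)$. Then $-(Q^2\theta_i')'=W_iQ^2$ and $B(W_i,\tilde W)=\int\tilde WQ^2\theta_i'$. Integration by parts yields

$$C(2)=\int\left[\left(\frac{y^3}6-\frac{m_2y}2\right)y+\frac{y^2}2W_2\right]Q^2dy=\frac{P_Q}{12}(5m_4-9m_2^2)>0. \tag{13}$$

This proves the last assertion of Theorem 1.

### 2. Construction of the GSs for complex $b$

Translate $\xi_*$ to $0$, and remove the real constant $V(\xi_*)$ by a phase factor. Identify $\Psi$ with $U=(\operatorname{Re}\Psi,\operatorname{Im}\Psi)$, and $i$ with the matrix $J(U_1,U_2)=(-U_2,U_1)$. Equation (1) becomes

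$$U_\zeta=N(U):=-J\big[|D|^\alpha U-VU-(U\cdot U)U\big],\qquad V=V_R+V_IJ .$$

We now allow both components of $U$ to be complex. The products $U\cdot U'$ and $\langle U,U'\rangle=\int U\cdot U'\,dy$ remain **bilinear**, and $T$ denotes the corresponding transpose. A scalar $u$ stands for $(u,0)$.

For real $\varepsilon>0$ put $\eta=\varepsilon^\alpha$. Working *in the frame $\varepsilon$* means using $y=\xi/\varepsilon$, multiplying amplitudes by $\eta^{1/2}$, and setting $\lambda=\eta b$. Equation (2) then reads

$$(|D|^\alpha+\lambda)U-(U\cdot U)U-\eta[V(\varepsilon y)-\kappa J]U=0. \tag{14}$$

The free family $Q_\lambda=\lambda^{1/2}Q(\lambda^{1/\alpha}y)$ extends holomorphically to complex $\lambda$ near $1$, because $L_+$ is invertible on even functions.

Replace the right side of (14) by $aQ'$, and impose

$$\langle U,JQ_\lambda\rangle=0,\qquad\langle U,Q'\rangle=t\langle Q',Q'\rangle.$$

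Regard $(U,\eta\kappa,a)\in H^{2+\alpha}\times\mathbb C^2$ as the unknowns. At $\lambda=1$, $t=0$, $V=0$, the linearization is invertible, since $\operatorname{diag}(L_+,L_-)$ is self-adjoint with kernel spanned by $Q'$ and $JQ$. The operator $\eta V(\varepsilon y)$ has norm $O(\eta)$ on $H^2$. Hence there is a locally unique solution, holomorphic in $(\lambda,t)$ on a neighborhood independent of $\varepsilon$.

For $V=0$ this solution is a scalar $u(\lambda,t)$, with $\kappa=0$ and $u(\lambda,0)=Q_\lambda$. The free problem can equally be solved in Sobolev spaces with the weight $\langle y\rangle$, because commuting $y$ with $|D|^\alpha$ or $K$ gives a Fourier multiplier of lower order. Thus $\langle y\rangle u$ is holomorphic and bounded in $H^{2+\alpha}$. Since $V(0)=0$, we have $\|V(\varepsilon y)u\|_{H^2}=O(\varepsilon)$, and therefore

$$U=(u,0)+O(\eta\varepsilon)\ \text{ in }H^{2+\alpha},\qquad\kappa=O(\varepsilon). \tag{15}$$

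Pairing the equation with $U_y$ shows that $a=0$ exactly when $\langle(V-\kappa J)U,U_y\rangle=0$. By (15) and $V_R'(\varepsilon y)=-k\varepsilon y+O(\varepsilon^2y^2)$, this pairing equals

$$-\frac\varepsilon2\int V_R'(\varepsilon y)\,U\cdot U+\int(V_I-\kappa)\,JU\cdot U_y=\varepsilon^2\left[\frac k2\int yu^2+O(\varepsilon)\right].$$

The function $\int yu^2$ vanishes at $t=0$, and its $t$-derivative at $(\lambda,t)=(1,0)$ is $-P_Q$. Rouché's theorem gives a unique zero $t=O(\varepsilon)$, which is holomorphic in $\lambda$.

So (14) has a locally unique solution $U=Q_\lambda+O(\varepsilon)$ with $\langle U,JQ_\lambda\rangle=0$. This normalization does not depend on the frame, so the solutions from neighboring frames agree. They define holomorphic functions $U(b)$ and $\kappa(b)$, in the original variables, for large $|b|$ in a sector $|\arg b|\le\varphi_0$. By uniqueness these functions are real for real $b$, where they give $\psi_b$.

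### 3. The imaginary part of the propagation constant

Let $b$ be real, and take $\lambda=1$. By uniqueness, $u(1,t)$ is a translate of $Q$ by $O(\varepsilon)$. By (15), we can choose a center $d=O(\varepsilon^2)$ such that

$$\phi(y):=b^{-1/2}\psi_b(d+\varepsilon y)=Q+f+i\chi,\qquad\langle f,Q'\rangle=0,\qquad\|f\|_{H^1}+\|\chi\|_{H^1}\lesssim\eta\varepsilon,$$

with real $f$ and $\chi$. Put $W=g'(d+\varepsilon y)-\kappa$ and $\tilde V=V_R(d+\varepsilon y)$. Both are bounded, with $|W|\lesssim\varepsilon\langle y\rangle$ and $|\tilde V|\lesssim(\varepsilon\langle y\rangle)^{3/2}$. Note that $\langle y\rangle^{3/2}Q\in L^2$, because $\alpha>1$.

Multiply (2) by $\psi^*$, integrate, and take the imaginary part. Then multiply it by $\psi_\xi^*$, integrate, and take the real part. Since $V_R'=(2g_0+h)g'+G'$, the two results are

$$\int W|\phi|^2=0,\qquad(2g_0+h)\,\kappa\int|\phi|^2=\frac2\varepsilon I_1-I_2, \tag{16}$$

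$$I_1=\int W\operatorname{Im}(\phi^*\phi'),\qquad I_2=\int G'(d+\varepsilon y)|\phi|^2 .$$

The real part of the equation for $\phi$ is $L_+f=\eta\tilde VQ+O_{L^2}(\eta^2\varepsilon)$. Hence $\|f\|_{H^1}\lesssim\eta\varepsilon^{3/2}$. The imaginary part then becomes

$$L_-\chi=\eta WQ+\eta\tilde V\chi+O_{L^2}(\eta^2\varepsilon^{3/2}). \tag{17}$$

The first identity in (16) gives $\int WQ^2=O(\varepsilon^3)$. Taylor's formula at $d$ now yields

$$g'(d)-\kappa+\tfrac12\varepsilon^2m_2g_3=O(\varepsilon^3),\qquad W=\varepsilon g_2W_1+\varepsilon^2g_3W_2+O(\varepsilon^3\langle y\rangle^3). \tag{18}$$

Also $W-\varepsilon g_2W_1=O(\varepsilon^2\langle y\rangle^2)$. The derivatives of both remainders satisfy the same bounds with one power of $\langle y\rangle$ fewer.

*The term $I_1$.* The function $Z=W'Q+2WQ'$ is orthogonal to $Q$ and is $O(\varepsilon)$ in $Y_{1+\alpha}$. So $L_-^{-1}Z$ is also $O(\varepsilon)$ in $Y_{1+\alpha}$. Integration by parts gives

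$$I_1=-\langle L_-\chi,L_-^{-1}Z\rangle+\int W(f\chi'-\chi f').$$

By (17), $I_1=\eta B(W,W)+O(\eta^2\varepsilon^{5/2})$. Parity gives $B(W_1,W_1)=0$, so (12) and (18) imply

$$I_1/\varepsilon=C(\alpha)g_2g_3\varepsilon^{\alpha+2}+O(\varepsilon^{\alpha+3}+\varepsilon^{2\alpha+3/2}). \tag{19}$$

*The term $I_2$.* The function $G'$ is bounded, and $G'(t)=g_2^2t^3+\frac56g_2g_3t^4+O(t^5)$. Replacing $|\phi|^2$ by $Q^2$ therefore costs $O(\varepsilon^{\alpha+3}+\varepsilon^{2\alpha+2})$. In particular, $I_2=O(\varepsilon^3)$. Then $\kappa=O(\varepsilon^3)$ by (16), and (18) gives

$$d=-\frac{m_2g_3}{2g_2}\varepsilon^2+O(\varepsilon^3).$$

Expanding in $d$, we find

$$\int G'(d+\varepsilon y)Q^2dy=\int_0^\infty\Delta'(\varepsilon y)Q^2dy-\tfrac32g_2g_3P_Qm_2^2\varepsilon^4+O(\varepsilon^5).$$

Here $\Delta'(t)=\frac53g_2g_3t^4+O(t^{4+\gamma})$ on $t>0$, for any $\gamma\in[0,2]$.

If $\alpha>3/2$, the integral on the right is $\frac56g_2g_3P_Qm_4\varepsilon^4+O(\varepsilon^{4+\gamma})$ for small $\gamma$.

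If $\alpha\le3/2$, use (11) to write $Q^2=c_Q^2y^{-2-2\alpha}\mathbf 1_{y>1}+O(\langle y\rangle^{-3-2\alpha})$ on $y>0$. The integral is then

$$c_Q^2\varepsilon^{2\alpha+1}\int_\varepsilon^\infty\Delta'(t)t^{-2-2\alpha}dt+\mathrm{const}\cdot\varepsilon^4+O(\varepsilon^{4+\gamma}).$$

At $\alpha=3/2$ this produces the logarithm. For $\alpha<3/2$ we extend the integral to $0$, at a cost $O(\varepsilon^4)$, and integrate by parts.

In all three cases $I_2=\Phi+O(\varepsilon^{p_*+\gamma})$ for some $\gamma>0$. Together with (16) and (19), this proves (7) and completes the proof of Theorem 1. ∎

Formula (7) shows the role of fractional diffraction. The term with $C$ comes from the transverse current, while $\Phi$ comes from the asymmetry of the hump. At $\alpha=2$ the two terms have the same order and cancel exactly, by (13), in agreement with the real propagation constants of Ref. [4]. For $\alpha<2$ their orders differ, so they cannot cancel.

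### 4. The linearized problem

We first extend (8) to complex $b$. The remainder $\varrho(b)$ in (7) is bounded and holomorphic in $|\arg b|\le\varphi_0$. On the real axis it is $O(b^{-q'})$, where $q'=(p_*+\gamma)/\alpha$. In each half of the sector, the function

$$\ln|\varrho|+q'(1-|\arg b|/\varphi_0)\ln|b|$$

is subharmonic, bounded above on the boundary, and at most $O(\ln|b|)$. It is therefore bounded above, by the Phragmén-Lindelöf principle.

So (8) holds in $|\arg b|<3\vartheta$ for a small fixed $\vartheta>0$. From now on $\varepsilon=|b|^{-1/\alpha}$, and estimates hold for large $|b|$, uniformly on closed subsectors of this sector. In particular,

$$\varepsilon^4\lesssim|\kappa|\lesssim\varepsilon^{\alpha+2}. \tag{20}$$

The norm $\|\cdot\|=\|\cdot\|_b$ is the $H^1$ norm in the frame $\varepsilon$, and pairings are taken in that frame. Let $\Lambda=b\partial_b$, at fixed $\xi$. By Cauchy's inequality, applying $\Lambda$ preserves all our bounds on holomorphic functions of $b$.

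Define

$$\mathcal A=N'(U)-bJ+\kappa,\qquad\Pi w=\frac{\langle w,U\rangle\Lambda U+\langle w,J\Lambda U\rangle JU}{\langle U,\Lambda U\rangle},\qquad\mathcal B=\mathcal A+b\Pi.$$

These operators act in $H^1$, with $\mathcal A$ and $\mathcal B$ defined on $H^{1+\alpha}$. The operator $\Pi$ projects onto the phase and amplitude directions. Adding $b\Pi$ moves the corresponding eigenvalues into the right half-plane.

Let $\mathcal Z=\{|\arg(-z)|\le\pi/2-3\vartheta\}\cup\{0\}$.

**Lemma.** *For $z\in\mathcal Z$, the operator $z-\mathcal B$ is invertible, and*

$$\|(z-\mathcal B)^{-1}\|\lesssim\frac{1+\eta|z|}{\varepsilon^2+\eta|z|^2}\lesssim\varepsilon^{-2}. \tag{21}$$

*Moreover,*

$$\|\mathcal B^{-1}F\|\lesssim\varepsilon^{\alpha-1}\|F\|+\varepsilon^{-2}|\langle F,JU_y\rangle|,\qquad|\langle\mathcal Aw,U\rangle|\lesssim\varepsilon\|w\|. \tag{22}$$

*Proof.* Within this proof, multiply $\mathcal A$, $\mathcal B$ and $z$ by $\eta$. Then $\mathcal A=-JM$, where $M$ is the linearization of (14). Also $\mathcal B-\mathcal B^0_\lambda$ has norm $O(\varepsilon)$, where the superscript $0$ refers to $V=\kappa=0$ and $U=Q_\lambda$.

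We have $\mathcal A^0JQ_\lambda=0$ and $\mathcal A^0\partial_\lambda Q_\lambda=JQ_\lambda$. These identities and the symmetry of $M^0$ show that $\Pi^0$ commutes with $\mathcal A^0$. Thus $\mathcal B^0$ has only the eigenvalue $\lambda$ on the range of $\Pi^0$, and equals $\mathcal A^0$ on its kernel. For small $\vartheta$, the kernel of $\mathcal A^0$ is spanned by $JQ_\lambda$ and $Q'_\lambda$. Hence the kernel of $\mathcal B^0$ is spanned by $Q_\lambda'$.

*Points away from zero.* First, $\mathcal A_1^0$ has no eigenvalue with $\operatorname{Re}z\neq0$. To see this, note that $\partial_\lambda Q_\lambda|_{\lambda=1}$ is a negative direction of $L_+$, since $\alpha>1$. Its $L_+$-orthogonal complement is $Q^\perp$, so $L_+\ge0$ there. If $zw_1=L_-w_2$ and $zw_2=-L_+w_1$, then $w_1\perp Q$ and

$$\operatorname{Re}z\,[\langle L_+w_1,w_1^*\rangle+\langle L_-w_2,w_2^*\rangle]=0.$$

Hence $L_-w_2=0$, and then $w=0$.

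Now let $|\arg\lambda|<3\vartheta$ and $0\ne z\in\mathcal Z$. Consider the holomorphic family $\sigma\mapsto\sigma z-\mathcal A^0_{\sigma\lambda}$, for $\arg\sigma$ near the interval between $0$ and $-\arg\lambda$. It is Fredholm of index zero, because $\sigma z$ avoids the half-lines $\pm i(\sigma\lambda+[0,\infty))$.

If this family were singular at $\sigma=1$, scaling would make it singular for all $\sigma>0$. By the analytic Fredholm theorem it would then be singular everywhere. At $\sigma=1/\lambda$ this contradicts the result for $\mathcal A_1^0$.

For large $z\in\mathcal Z$ the resolvent is $O(1/|z|)$, since $J|D|^\alpha$ is skew-adjoint and the other terms are bounded. Compactness and a Neumann series now give $\|(z-\mathcal B)^{-1}\|\lesssim1/|z|$ for $z\in\mathcal Z$, $|z|\ge z_0$, with any fixed $z_0>0$.

*Points near zero.* Put $e=U_y$ and $\delta=\eta\varepsilon^2$. Equation (14) gives

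$$MJU=0,\qquad Me=\eta\varepsilon V'(\varepsilon y)U,\qquad M^T=M+2\eta(V_I-\kappa)J.$$

In particular $\mathcal A^TU=-2\eta(V_I-\kappa)U$, which proves the second bound in (22). By (15), the second components of $U$ and $\Lambda U$ are $O(\eta\varepsilon)$, and $(V_I-\kappa)e=O_{L^2}(\varepsilon)$. Using also $\langle U,e\rangle=0$, we obtain

$$\|\mathcal Be\|+\|\mathcal B^TJe\|_{L^2}\lesssim\eta\varepsilon,\qquad-\langle\mathcal Be,Je\rangle=\langle Me,e\rangle=\delta\,[\tfrac12kP_Q\lambda^{1-1/\alpha}+o(1)].$$

Let $e_1=Jv_1$, where $v_1$ is the odd solution of $(|D|^\alpha+\lambda-Q_\lambda^2)v_1=Q_\lambda'$. Then $\mathcal Be_1=e+o(1)$ and $\langle e_1,e\rangle=o(1)$. By scaling,

$$\langle e_1,Je\rangle=\mu\lambda^{1/\alpha}+o(1),\qquad\mu=\langle L_-^{-1}Q',Q'\rangle>0.$$

In the rest of the proof, $o(1)$ refers to $\varepsilon,z\to0$. The description of $\ker\mathcal B^0$ gives $\|v\|\lesssim\|(z-\mathcal B)v\|+|\langle v,e\rangle|$ for all $v\in H^{1+\alpha}$.

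Let $(z-\mathcal B)w=F$, and write $w=te+v$ with $\langle v,e\rangle=0$. Applying the last bound to $v-tze_1$ gives

$$v=tze_1+O(\|F\|+|t|\eta\varepsilon)+o(|tz|).$$

Pair the equation with $Je$. Since $\langle e,Je\rangle=0$ and $\eta\varepsilon=o(\delta^{1/2})$, the result is

$$t\left[\mu\lambda^{1/\alpha}z^2+\tfrac12kP_Q\lambda^{1-1/\alpha}\delta+o(|z|^2+\delta)\right]=\langle F,Je\rangle+O\big((|z|+\eta\varepsilon)\|F\|\big).$$

We have $|\arg z^2|\le\pi-6\vartheta$, $|\arg\lambda^{1-2/\alpha}|<3\vartheta$ and $k>0$. So the bracket has modulus $\gtrsim|z|^2+\delta$, and

$$\|w\|\lesssim\|F\|+\frac{|\langle F,Je\rangle|+(|z|+\eta\varepsilon)\|F\|}{|z|^2+\delta}.$$

The operator has index zero, so it is invertible. Restoring the factor $\eta$ gives (21) and (22). ∎

### 5. Approximate solutions of arbitrary order

We look for $e^{\Theta J}U_n(b)$ with $\Theta_\zeta=\Omega_n(b)$ and $b_\zeta=b\nu_n(b)$. The residual is

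$$r_n=N(U_n)-\Omega_nJU_n-\nu_n\Lambda U_n.$$

Start from the GS, with $U_0=U$, $\Omega_0=b$ and

$$\nu_0=-\kappa\frac{\langle U,U\rangle}{\langle U,\Lambda U\rangle}\simeq-\frac{2\alpha}{\alpha-1}\kappa .$$

Then $r_0=-\kappa U-\nu_0\Lambda U$. It satisfies $\|r_0\|\lesssim|\kappa|$, $\langle r_0,U\rangle=0$ and $|\langle r_0,JU_y\rangle|\lesssim\eta\varepsilon|\kappa|$.

Given $r_n$, put $w_n=-\mathcal B^{-1}r_n$. Define the scalars $\tilde\Omega_n$ and $\tilde\nu_n$ by

$$r_n+\mathcal Aw_n=-b\Pi w_n=\tilde\Omega_nJU+\tilde\nu_n\Lambda U. \tag{23}$$

The next approximation is $(U_n+w_n,\ \Omega_n+\tilde\Omega_n,\ \nu_n+\tilde\nu_n)$. We claim that, for each fixed $n$,

$$\|w_n\|\lesssim|\kappa|\varepsilon^{(\alpha-1)(n+1)},\qquad\|r_{n+1}\|\lesssim\frac{|\kappa|^2}\varepsilon\,\varepsilon^{(\alpha-1)(n+1)},\qquad\tilde\nu_n=o(|\kappa|). \tag{24}$$

For $n=0$, the first bound follows from (22). For $n\ge1$, it follows from the preceding bound on $r_n$, together with (20) and (21).

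Equation (23) gives $|\tilde\Omega_n|+|\tilde\nu_n|\lesssim|b|\|w_n\|$. Pairing it with $U$ gives $|\tilde\nu_n|\lesssim|\langle r_n,U\rangle|+\varepsilon\|w_n\|$, which is the third bound.

For the second bound, put $\mathcal A_n=N'(U_n)-\Omega_nJ$. The estimates obtained so far show that

$$\|U_{n+1}-U\|\lesssim|\kappa|\varepsilon^{\alpha-1},\qquad\|\mathcal A_n-\mathcal A\|\lesssim|\kappa|/\varepsilon. \tag{25}$$

Let $\mathcal N_n(w)=N(U_n+w)-N(U_n)-N'(U_n)w$. It is $O(|b|\|w\|^2)$ for bounded $w$, since $H^1$ is an algebra. By (23),

$$r_{n+1}=(\mathcal A_n-\mathcal A)w_n+\mathcal N_n(w_n)-\nu_n\Lambda w_n-(\tilde\Omega_nJ+\tilde\nu_n\Lambda)(U_{n+1}-U).$$

Each term is bounded by a constant times $|\kappa|/\varepsilon$ times the bound for $w_n$. This closes the induction. All these functions are holomorphic in $b$, and real for real $b$.

### 6. The exact solution

Let $A>0$ and $q=p/\alpha$; note that $q>2$. By (20) and (24), we can fix $n$ such that $\|r_n\|\lesssim|\kappa|^{13}$. We drop the index from $r$, $\nu$, $\Omega$ and $\mathcal N$.

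*The complex domain.* Put $\zeta(b)=\int^b db/(b\nu)$, integrating from a large real point. By (8), $\zeta\simeq1/(q\nu)$, so $d\ln\zeta/d\ln b\to q$. The map is therefore univalent on the far part of $|\arg b|<2\vartheta$. Since $q>2$, its image contains

$$\Sigma=\{\zeta:|\arg(\zeta-R)|<4\vartheta\}$$

for large $R$. The inverse $b(\zeta)$ solves $b_\zeta=b\nu$. On $\Sigma$, both $|\kappa|$ and $|\nu|$ are comparable to $1/|\zeta|$. Hence

$$\varepsilon^{-1}\lesssim|\zeta|^{1/3},\qquad|b|\lesssim|\zeta|,\qquad|\Omega_\zeta|\lesssim1,\qquad\|r\|+\|r_\zeta\|\lesssim|\zeta|^{-13}.$$

The norms at different points obey $\|w\|_{b(\zeta)}\lesssim|\zeta'/\zeta|\,\|w\|_{b(\zeta')}$ when $|\zeta'|\ge|\zeta|$. All constants below are independent of $R$.

With $\Theta_\zeta=\Omega$, the function $e^{\Theta J}(U_n+w)$ solves the NLSE if

$$(\partial_\zeta-\mathcal A_n)w=r+\mathcal N(w). \tag{26}$$

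Let $X$ be the Banach space of holomorphic maps $F:\Sigma\to H^1$ with finite norm $\|F\|_X=\sup|\zeta|^{12}\|F(\zeta)\|_{b(\zeta)}$. We construct an approximate right inverse of $\partial_\zeta-\mathcal A_n$ on $X$.

*The contour integral.* Define $\Pi_n$ like $\Pi$, with $U_n$ in place of $U$, and put $\mathcal B_n=\mathcal A_n+b\Pi_n$. By (25), $\|\mathcal B_n-\mathcal B\|=o(\varepsilon^2)$. So $\mathcal R(\zeta,z)=(z-\mathcal B_n)^{-1}$ satisfies (21). By Cauchy's inequality, $\partial_\zeta\mathcal R=\nu\Lambda\mathcal R$ satisfies (21) with an extra factor $1/|\zeta|$.

For $|\arg z|\le\pi/2+3\vartheta$, define

$$F_z(\zeta)=\int_0^{\infty e^{i\varphi}}e^{-z\tau}F(\zeta+\tau)\,d\tau .$$

Here $|\varphi|\le4\vartheta$ is chosen so that $\operatorname{Re}(ze^{i\varphi})\ge|z|\sin\vartheta$. The path stays in $\Sigma$, and the value does not depend on the choice of $\varphi$. The function $F_z$ is holomorphic in $z$, and $zF_z\to F$ as $z\to\infty$. Also,

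$$\partial_\zeta F_z=zF_z-F,\qquad\|F_z(\zeta)\|\lesssim\min(|z|^{-1},|\zeta|)\,|\zeta|^{-12}\|F\|_X .$$

Orient $\partial\mathcal Z$ upwards, and set

$$v=\frac1{2\pi i}\int_{\partial\mathcal Z}\mathcal RF_z\,dz,\qquad\mathcal EF=\frac1{2\pi i}\int_{\partial\mathcal Z}(\partial_\zeta\mathcal R)F_z\,dz .$$

Splitting the following integral at $s=1/|\zeta|$ and $s=1/\eta$ gives

$$\int_0^\infty\frac{1+\eta s}{\varepsilon^2+\eta s^2}\min(s^{-1},|\zeta|)\,ds\lesssim\varepsilon^{-2}\ln|\zeta|\lesssim|\zeta|^{2/3}\ln|\zeta|.$$

Hence $\|v\|\lesssim|\zeta|^{-11}\|F\|_X$, and $\mathcal E$ has norm $O(R^{-1/3}\ln R)$ on $X$.

We claim that

$$(\partial_\zeta-\mathcal B_n)v=F+\mathcal EF. \tag{27}$$

For each $z$ we have

$$(\partial_\zeta-\mathcal B_n)\mathcal RF_z=F_z-\mathcal RF+(\partial_\zeta\mathcal R)F_z.$$

Integrate over the part of $\partial\mathcal Z$ with $|z|\le L$. The integral of $F_z$ can be moved to the right arc of $|z|=L$, and it tends to $i(\pi+6\vartheta)F$. The integral of $\mathcal RF$ can be moved to the left arc. It tends to $-i(\pi-6\vartheta)F$, since $z\mathcal RF\to F$ by (21) and the density of the domain. The difference is $2\pi iF$.

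The truncated integrals defining $v$ converge locally uniformly in $\zeta$, and so do their derivatives. Since $\mathcal B_n$ is closed, $v(\zeta)\in H^{1+\alpha}$ and (27) follows.

*The phase and amplitude modes.* Put $E_1=JU_n$ and $E_2=\nu\Lambda U_n=\partial_\zeta U_n$. The phase invariance of $N$ and the $\zeta$-derivative of the definition of $r$ give, respectively,

$$(\partial_\zeta-\mathcal A_n)E_1=-Jr,\qquad(\partial_\zeta-\mathcal A_n)E_2=-\Omega_\zeta E_1-r_\zeta .$$

Write $b\Pi_nv=c_1E_1+c_2E_2$. Then $|c_1|+|c_2|\lesssim|\zeta|^{-9}\|F\|_X$. Solve

$$a_2'=-c_2,\qquad a_1'=\Omega_\zeta a_2-c_1$$

by integrating from infinity along horizontal rays. This gives $|a_1|+|a_2|\lesssim|\zeta|^{-7}\|F\|_X$. The linear map $\mathcal TF=v+a_1E_1+a_2E_2$ therefore satisfies

$$\|\mathcal TF\|\lesssim|\zeta|^{-7}\|F\|_X,\qquad(\partial_\zeta-\mathcal A_n)\mathcal TF=F+\tilde{\mathcal E}F,$$

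where $\tilde{\mathcal E}F=\mathcal EF-a_1Jr-a_2r_\zeta$. The norm of $\tilde{\mathcal E}$ on $X$ tends to zero as $R\to\infty$.

*The fixed point.* With $w=\mathcal TF$, Eq. (26) becomes

$$F=r-\tilde{\mathcal E}F+\mathcal N(\mathcal TF).$$

Here $\|r\|_X\lesssim1/R$. On the unit ball of $X$, the last term is $O(|b||\zeta|^{-14})$. Its $X$-norm and its Lipschitz constant are thus $O(1/R)$. For large $R$ the right side is a contraction of this ball.

The construction commutes with $F(\zeta)\mapsto F(\zeta^*)^*$, so the fixed point is real for real $\zeta$. Choosing $\Theta$ real on the real axis, and restoring the phase factor removed in Step 2, we obtain a solution $\Psi$ of Eq. (1) for $\zeta>R$.

By (25), $\|U_n+w-U\|_b\lesssim\varepsilon^{\alpha-1}/\zeta$. The unscaled $H^1$ norm is at most $\varepsilon^{-(\alpha+1)/2}$ times the norm in the frame. The error in (9) is therefore $O(\varepsilon^{-1}/\zeta)=O(\zeta^{-2/3})$.

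Finally, $\nu\simeq-2\alpha\kappa/(\alpha-1)$ and $\nu\simeq1/(q\zeta)$ give the first formula in (10). The second follows from (8) and $P\simeq P_Qb^{(\alpha-1)/\alpha}$. This proves Theorem 2. ∎

## Conclusions

For the Kerr model of Ref. [7] and every Lévy index $1<\alpha<2$, the high-power states localized at the humps of the potential are GSs, with $\operatorname{Im}\beta$ given by (7). One of the two branches describes an exact solution for all large distances, with an error tending to zero in $H^1$. This solution concentrates at a point where the local gain vanishes, yet its power diverges algebraically.

Several questions remain open. We have not proved that the high-power branches connect to the low-power bifurcation computed in Ref. [7], nor that the growing solution is stable. The cubic-quintic model is not covered. We have also not excluded zeros of $C(\alpha)$. At such a zero both theorems still hold, with $p=p_*$ in the growth law.
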